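\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\idty}{\mathbf{1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\En}{\mathsf{H}}
\newcommand{\tr}{\mathop\mathrm{Tr}\nolimits}
\newenvironment{proof}{\par\noindent{\bf Proof:}\par\noindent\ignorespaces}%
 {\hfill$\blacksquare$\par\medskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\centerline{\LARGE\bf Stationary densities and trap currents}
\smallskip
\centerline{\LARGE\bf for Fermionic systems}
\bigskip\bigskip

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract}
Alicki, Fannes, Haegeman and Vanpeteghem proved that the current into a
one-state trap persists if the state has absolutely continuous spectrum and
dies out if it has singular spectrum. We first give a short proof of this
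theorem that uses no analytic functions and no boundary values. It consists
in writing the asymptotic current as the trace of a finite rank commutator,
and it applies unchanged to all traps of finite rank and to mixed spectra.
We then obtain the associated bound on the Fermionic dynamical entropy from a
computation with a single mode.

\section{Introduction}

In this paper we return to the model of Alicki, Fannes, Haegeman and
Vanpeteghem~\cite{afhv}, in which a uniformly filled quantum system evolves
unitarily and loses particles to a local trap. Their main result,
Theorems~3.1 and~3.2 of~\cite{afhv}, concerns a trap that absorbs a single
state. The asymptotic current is positive when the spectral measure of that
state is absolutely continuous, and zero when it is singular. The current in
turn bounds the dynamical entropy of free Fermions from below.

The same dichotomy is known in other settings. The singular case is contained
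in the earlier theorem of Kwapie\'n and Mycielski on the Kaczmarz algorithm
for stationary sequences~\cite{km}. Gr\"unbaum, Vel\'azquez, Werner and
Werner obtained both directions, mixed spectra included, as a criterion for
quantum recurrence~\cite{gvww}. This was extended to projectors of finite
rank in~\cite{bgvw}. Treil and Liaw treat all contractions that differ from a
unitary by a trace class operator, and give references to older
work~\cite{tl}. We therefore claim no novelty for the dichotomy itself, even
for traps of higher rank.

The shortest earlier proof that we know is that of~\cite{gvww}. Like the
original one, it solves a renewal equation by generating functions and uses
Parseval's formula to turn the current into an integral over the circle. It
then quotes the fact that a measure is singular exactly when its Schur
function is inner. This last step carries the analytic difficulty: it rests
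on the almost everywhere existence of boundary values of Cauchy integrals and
on Fatou's theorem for Poisson integrals. The proofs in~\cite{bgvw,tl} use
operator valued versions of these results.

Our purpose is to remove all of these steps. We work with the stationary
density $\rho$ that the trap leaves behind, without ever computing it. If $U$
is the dynamics, the current is the trace of $U\rho\,U^*-\rho$. An arc of the
spectrum contributes at most a constant times its length to this trace, so a
singular spectrum carries no current. Conversely, a vanishing current forces
$\rho$ to commute with $U$, and Bessel's inequality then excludes an
absolutely continuous part. Apart from this inequality, only the spectral
theorem and basic measure theory are needed.

The individual devices are borrowed, although we have not seen them combined
in this way. The limit $\rho$ is a standard tool for
contractions~\cite{nf}. Estimating a commutator on short spectral intervals
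goes back to Putnam~\cite{put}. Vectors with bounded spectral density are
familiar from trace class scattering theory~\cite{kat}. Our comparison of the
free and trapped evolutions is, for projectors, an inequality of
Sen~\cite[Lemma~2]{sen}. Whatever we need from these sources is proved below.

Section~\ref{classical} illustrates the idea on a classical example.
Section~\ref{hilbert} contains the complete proof of the theorem and can be
read on its own. Section~\ref{entropy} draws the consequence for the entropy.

\section{A trap in a classical dynamics}
\label{classical}

Put a particle on every point of a countable set, move the particles by a
bijection $u$, and after each step remove those that lie in a given finite
set. The occupation numbers decrease to a stationary profile $\rho$, and the
number of particles lost per step tends to
\begin{equation*}
 \sum_x \bigl(\rho(u^{-1}x)-\rho(x)\bigr).
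\end{equation*}
Only finitely many terms are non-zero, and the sum telescopes along the
orbits of $u$. A finite orbit contributes $0$. An infinite orbit through the
trap contributes $1$, because it is full upstream and empty downstream. For
the unitary induced by $u$, these two kinds of orbit give point spectrum and
Lebesgue spectrum respectively. The next section replaces the sum by a trace.

\section{Traps in a unitary dynamics}
\label{hilbert}

Let $U=\int_{S^1}\mathrm e^{-i\theta}E(\mathrm d\theta)$ be a unitary on a
Hilbert space $\g H$. A trap is an operator $0\le A\le\idty$ of finite rank
$d$. We write
\begin{equation*}
 A=\sum_{j=1}^d|\varphi_j\>\<\varphi_j|,\qquad T:=\idty-A,\qquad
 \mu(B):=\sum_{j=1}^d\|E(B)\varphi_j\|^2,
\end{equation*}
and denote by $|B|$ the Lebesgue measure of a Borel set $B\subset S^1$.
As in~\cite{afhv}, the density at time $t$, the number of absorbed particles
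and the current are
\begin{gather*}
 \rho_t:=(TU)^t(U^*T)^t,\\
 N(t):=\tr(\idty-\rho_t),\qquad J(t):=N(t)-N(t-1).
\end{gather*}
The theorems of~\cite{afhv} deal with the case $d=1$, $\|\varphi_1\|=1$.

\begin{lemma}
\label{stationary}
 The $\rho_t$ decrease strongly to an operator $0\le\rho\le\idty$ and the
 $J(t)$ decrease to a limit $J_\infty$. With $\sigma:=U\rho\,U^*$,
 \begin{gather}
  R:=\sigma-\rho=A\sigma+T\sigma A, \label{loss}\\
  J_\infty=\tr\bigl((\idty-T^2)\sigma\bigr)=\tr R. \label{current}
 \end{gather}
\end{lemma}

\begin{proof}
The numbers $\<x,\rho_tx\>=\|(U^*T)^tx\|^2$ decrease for each $x$, so the
strong limit $\rho$ exists. For any bounded $X$, the operator
$X-TXT=AX+TXA$ has finite rank and trace $\tr((\idty-T^2)X)$. Put
$\sigma_t:=U\rho_tU^*$. Then $\rho_{t+1}=T\sigma_tT$, and so
\begin{equation*}
 \idty-\rho_{t+1}=U(\idty-\rho_t)U^*+(\sigma_t-T\sigma_tT).
\end{equation*}
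Hence every $\idty-\rho_t$ has finite rank and
$J(t+1)=\tr((\idty-T^2)\sigma_t)$. Letting $t\to\infty$ gives
$\rho=T\sigma T$ and both formulas.
\end{proof}

We begin with the case of a persistent current.

\begin{theorem}
\label{ac}
 If $\mu$ has a non-zero absolutely continuous part, then $J_\infty>0$.
\end{theorem}

\begin{proof}
Remove from $S^1$ a null set carrying the singular part of $\mu$, and also
the points where the density of $\mu$ exceeds $c$. For $c$ large, the
remaining set $S$ has $\mu(S)>0$, so $x:=E(S)\varphi_k\ne0$ for some $k$.
Since
\begin{equation*}
 |\<\varphi_j,E(B)x\>|\le\mu(B\cap S)\le c\,|B|,
\end{equation*}
the $\<\varphi_j,U^{-t}x\>$ are, for each $j$, the Fourier coefficients of a
bounded function. By Bessel's inequality, the sequence
\begin{equation*}
 b_t:=\<U^{-t}x,A\,U^{-t}x\>=\sum_j|\<\varphi_j,U^{-t}x\>|^2
\end{equation*}
is summable. Replacing $x$ by $U^{-m}x$ shifts this sequence and preserves
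$\|x\|$. Taking $m$ large, we thus have a vector $x=U^{-m}E(S)\varphi_k$ with
\begin{equation}
 \sum_{t\ge0}b_t<\|x\|^2.
\label{escape}
\end{equation}

Such a vector is not completely absorbed. Indeed, for all $u,v\in\g H$,
\begin{equation*}
 \<u,Tu\>+\<v,Av\>-\|Tu+Av\|^2=\<u-v,AT(u-v)\>\ge0.
\end{equation*}
The difference $e_t:=U^{-t}x-(U^*T)^tx$ satisfies $e_0=0$ and
$Ue_{t+1}=Te_t+AU^{-t}x$, whence $\|e_{t+1}\|^2\le\|e_t\|^2+b_t$.
By~(\ref{escape}), $\sup_t\|e_t\|<\|x\|$. Therefore $(U^*T)^tx$ does not tend
to $0$, which means that $\rho x\ne0$.

Suppose now that $J_\infty=0$. As $\idty-T^2\ge A$ and $\sigma\ge0$,
formula~(\ref{current}) gives $\sigma\varphi_j=0$ for all $j$. Then
$\sigma A=A\sigma=0$, and~(\ref{loss}) gives $\rho=\sigma=U\rho\,U^*$. So
$\rho$ commutes with $U$, hence with $E(S)$, and
$\rho x=U^{-m}E(S)\sigma\varphi_k=0$. This is a contradiction.
\end{proof}

For the converse we split the trace of $R$ over arcs of the spectrum.

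\begin{theorem}
\label{singular}
 For singular $\mu$ one has $J_\infty=0$.
\end{theorem}

\begin{proof}
Let $I$ be an arc with midpoint $\theta_0$, and put $P:=E(I)$ and
$W:=\mathrm e^{i\theta_0}UP$. The spectral theorem gives
$\|W-P\|\le|I|/2$, so
\begin{equation*}
 \|PRP\|=\|W\rho\,W^*-P\rho P\|\le2\|W-P\|\le|I|.
\end{equation*}
By~(\ref{loss}), $PRP$ has rank at most $2d$. Hence
\begin{equation}
 |\tr E(I)R|\le2d\,|I|.
\label{arc}
\end{equation}

Let $0<\epsilon<2\pi$. Being singular, $\mu$ is carried by an open set $O$
with $|O|<\epsilon$, and $O$ is a countable disjoint union of arcs $I_n$. We
have $E(O)A=A=AE(O)$, so~(\ref{loss}) and cyclicity of the trace give
$\tr R=\tr E(O)R$. Because $R$ has finite rank, $B\mapsto\tr E(B)R$ is
countably additive. By~(\ref{current}) and~(\ref{arc}),
\begin{equation*}
 0\le J_\infty=\sum_n\tr E(I_n)R\le2d\sum_n|I_n|\le2d\,\epsilon .
\end{equation*}
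As $\epsilon$ was arbitrary, $J_\infty=0$.
\end{proof}

This completes the proof of the main result of~\cite{afhv}. The last argument
shows in fact that $J_\infty\le2d\,|S|$ for every Borel set $S$ that carries
$\mu$. The analytic method retains its use for questions that go beyond the
theorem: in~\cite{afhv} it also expresses $J_\infty$ through a Hilbert
transform and estimates decay exponents in examples. We do not pursue these
here.

\section{Dynamical entropy of trapped Fermions}
\label{entropy}

Let $\mathcal A(\g H)$ be the CAR algebra over $\g H$, with dynamics
$\Theta(a(f))=a(Uf)$. Let $\omega_\kappa$ be the gauge-invariant quasi-free
state with symbol $\kappa\idty$, where $0<\kappa<1$. It is invariant under
$a(f)\mapsto a(Wf)$ for every unitary $W$, and it makes the occupation
numbers of orthonormal modes independent with mean $\kappa$.

A partition is a finite family $\g X=(x_j)$ with $\sum_jx_j^*x_j=\idty$. Its
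entropy $\En[\omega_\kappa,\g X]$ is the von Neumann entropy of the
correlation matrix $[\omega_\kappa(x_j^*x_i)]$. Its refinement $\g X_t$
consists of the products
$\Theta^{t-1}(x_{j_{t-1}})\cdots\Theta(x_{j_1})x_{j_0}$. We write
$h(p):=-p\log p-(1-p)\log(1-p)$.

For a contraction $V$ on a finite dimensional space $\g K$, let $\Lambda_V$
be the unital linear map on $\mathcal A(\g K)$ that replaces each argument
$f$ by $Vf$ in a normally ordered monomial. We say that $\g X$
\emph{implements} $V$ if $\sum_jx_j^*y\,x_j=\Lambda_V(y)$ for all $y$. If
$(x_j)$ implements $V$ and $(x'_k)$ implements $V'$, then $(x'_kx_j)$
implements $VV'$.

We use one standard fact~\cite[Theorem~8.2]{nc}. Two finite families that
define the same map $y\mapsto\sum_jx_j^*y\,x_j$ on a full matrix algebra are,
after padding with zeros, related by a unitary matrix of scalars. Their
correlation matrices therefore have the same entropy. With this, the
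following formula of~\cite{afhv} can be obtained without purifying the state.

\begin{proposition}
\label{formula}
 If $\dim\g K<\infty$ and $\g X$ implements $V$, then
 \begin{equation*}
  \En[\omega_\kappa,\g X]=\tr h\bigl(\kappa(\idty-V^*V)\bigr)
  \ge h(\kappa)\tr(\idty-V^*V).
 \end{equation*}
\end{proposition}

\begin{proof}
Since $\mathcal A(\g K)$ is a full matrix algebra, we may use any partition
that implements $V$. Write $V=W|V|$ with $W$ unitary. The factor $W$ is
implemented by a single unitary, conjugation by which preserves
$\omega_\kappa$. It does not affect the correlation matrix, so we may assume
$V\ge0$.

For a unit vector $e$ and $0\le v\le1$, put $a:=a(e)$ and
\begin{equation}
 x_0:=aa^*+v\,a^*a,\qquad x_1:=\sqrt{1-v^2}\;a.
\label{mode}
\end{equation}
Let $\Pi\in\mathcal A(\g K)$ be the parity operator, the self-adjoint unitary
equal to $(-1)^n$ on $n$-particle states. Both $x_0$ and $\Pi x_1$ commute
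with $a(f)$ and $a^*(f)$ for $f\perp e$. The map defined by this pair sends
$\idty,a,a^*,a^*a$ to $\idty,va,va^*,v^2a^*a$. Hence $(x_0,\Pi x_1)$
implements the operator that multiplies $e$ by $v$ and fixes $e^\perp$.

The product of these pairs over an orthonormal eigenbasis $(e_k)$ of $V$,
with eigenvalues $v_k$, implements $V$. Its correlation matrix is diagonal,
because $\omega_\kappa$ is invariant under a change of sign of any one
$a(e_k)$. As $x_1^*x_1=(1-v^2)a^*a=\idty-x_0^*x_0$, the diagonal is the law
of independent Bernoulli variables with means $\kappa(1-v_k^2)$. This proves
the equality. The inequality follows from the concavity of $h$, which gives
$h(\kappa q)\ge q\,h(\kappa)$ for $0\le q\le1$.
\end{proof}

If $\g H$ is finite dimensional and $\g X$ implements $V$, then $\g X_t$
implements $(VU)^tU^{-t}$, and we recover Proposition~4.2 of~\cite{afhv}. For
the traps of Section~\ref{hilbert}, an infinite system can be handled
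directly.

\begin{proposition}
 Let $A$ be a trap of rank $d\ge1$ in an arbitrary Hilbert space. Let $\g X$
 be the product of the pairs~(\ref{mode}) over an orthonormal basis of the
 range of $A$ consisting of eigenvectors, $Te=ve$. Then, for $t\ge1$,
 \begin{equation*}
  h(\kappa)\,N(t)\le\En[\omega_\kappa,\g X_t]
  \le td\;h\Bigl(\frac{\kappa N(t)}{td}\Bigr).
 \end{equation*}
\end{proposition}

\begin{proof}
The partition $\g X_t$ lies in $\mathcal A(\g K)$, where $\g K$ is spanned by
the $U^s\varphi_j$ with $0\le s<t$. Insert the parity operator of $\g K$ in
front of every odd factor. An element $x$ of $\g X_t$ then becomes $\pm x$ if
it is even and $\pm\Pi x$ if it is odd. Since $\omega_\kappa$ vanishes on odd
elements, the correlation matrix is only conjugated by a diagonal matrix of
signs.

The new partition implements the restriction to $\g K$ of
\begin{equation*}
 V_t:=T\,(UTU^{-1})\cdots(U^{t-1}TU^{1-t})=(TU)^tU^{-t}.
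\end{equation*}
This operator preserves $\g K$, is the identity on $\g K^\perp$ and satisfies
$V_tV_t^*=\rho_t$. Hence $\tr(\idty-V_t^*V_t)=N(t)$, and
Proposition~\ref{formula} gives the lower bound. The upper bound follows from
the equality in that proposition by Jensen's inequality, as
$\dim\g K\le td$ and $h(0)=0$.
\end{proof}

Since $N(t)/t\to J_\infty$, Theorems~\ref{ac} and~\ref{singular} show that
this partition produces entropy at a positive rate precisely when $\mu$ is
not singular.

\end{document}
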